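\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Limit Cycles and Conserved Dynamics: Why Dimensions Two, Four and
Eight Are Exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu, Yin and Ao described a planar limit cycle by a potential, a friction
matrix $S$ and a transverse matrix $T$. In their description $S+T$ is
continuous, it is invertible off the cycle, and the diffusion is finite.
They proposed the same construction in any dimension $n$. We prove that,
for a hyperbolic stable limit cycle, such a description exists if and only
if $n=2$, $4$ or $8$. There are three steps. We solve a model in every
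dimension, using complex numbers, quaternions and octonions in the three
exceptional ones. We then reduce every hyperbolic stable cycle, with any
smooth positive definite diffusion matrix, to that model. Finally we show
that for $n>2$ a description of this kind puts an almost complex structure
on the sphere linking the cycle. In the other dimensions smooth $S$ and
$T$ still exist, but $S+T$ is singular on a larger set. For potentials with
a transversally nondegenerate minimum, the least dimension of that set is
three for $n=7,11,13,15,\dots$ and two in the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}

A potential is a convenient tool for studying a noisy oscillator, and one
would like to know which oscillators have the mechanical structure that
goes with it. Ao \cite{ao} proposed to rewrite
\begin{equation}
 \dot q=f(q)+\zeta,\qquad
 \langle\zeta(t)\zeta^\tau(t')\rangle=2\epsilon D\,\delta(t-t'),
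 \label{sde}
\end{equation}
with $q\in\R^n$, as the motion of a massless particle,
\begin{equation}
 (S+T)\dot q=-\nabla\psi+\xi .
 \label{lang}
\end{equation}
Here $\tau$ denotes the transpose, the friction matrix $S$ is symmetric,
the transverse matrix $T$ is antisymmetric, and $\xi$ has covariance
$2\epsilon S\,\delta(t-t')$. With $M=S+T$, matching the drift and the
noise requires
\begin{equation}
 Mf=-\nabla\psi,\qquad MDM^\tau=S .
 \label{main}
\end{equation}
The second condition is the generalized Einstein relation.
Eq.~(\ref{lang}) determines the velocity, and so gives back
Eq.~(\ref{sde}), only where $M$ is invertible.

Zhu, Yin and Ao \cite{zya} gave a solution for a limit cycle in the plane.
Their $M$ tends to zero at the cycle and is invertible nearby, the friction
vanishes faster than $T$, and $D$ stays finite. They suggested imposing
this behavior as a boundary condition in arbitrary dimension, and left the
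existence of a solution open.

Much has since been learned about the potential. Linear systems were
solved in Ref.~\cite{kat}, and further planar cycles were treated in
Refs.~\cite{vdp,gan}. Zhou and Li \cite{zl} identified $\psi$ with the
Freidlin--Wentzell quasipotential \cite{fw}. Its quadratic part at a cycle
\cite{lyz} and its regularity near a normally contracting invariant
manifold \cite{mqsy} are understood.

Less is known about the matrices. One general method is to solve
$(D+Q)\nabla\psi=-f$ for an antisymmetric $Q$ and to put $M=(D+Q)^{-1}$
\cite{zl}; see also Ref.~\cite{mqr}. This does not reach the cycle itself,
where $\nabla\psi=0$ and $f\neq0$. Another method, due to Yuan, Ma, Yuan
and Ao \cite{ymya}, builds $S$ and $T$ from any Lyapunov function. These
are continuous at the cycle, but for $n\geq3$ the resulting $D$ diverges
there. To our knowledge it has not been decided whether such defects can be
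avoided.

The purpose of this article is to decide it in every dimension. The answer
is governed by the number
\begin{equation}
 d_n=\begin{cases}
 1, & n=2,4,8,\\
 2, & n=3,5,9 \text{ and all other even } n,\\
 3, & \text{all other odd } n .
 \end{cases}
 \label{dn}
\end{equation}
Near a hyperbolic stable cycle we construct smooth solutions of
Eq.~(\ref{main}) for which $M$ is singular exactly on a manifold of
dimension $d_n$. When $d_n=1$ that manifold is the cycle. When $d_n>1$ no
choice of potential and bounded diffusion shrinks the singular set of a
continuous $M$ to the cycle.

In section II we solve a model. In section III we pass to an arbitrary
hyperbolic stable cycle. In section IV we prove that the construction is
optimal. Section V discusses three further points, and section VI
concludes.

\section{Limit cycle: a physical model in $n$ dimensions}

We first fix the terms. Let $n\geq2$, and let $\Gamma$ be a nonconstant
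periodic orbit of a $C^1$ vector field $f$. We call $\Gamma$
\emph{attracting} if it is asymptotically stable. We call it
\emph{hyperbolic stable} if its $n-1$ nontrivial Floquet multipliers lie
inside the unit circle. Smooth means $C^\infty$.

A \emph{decomposition} is a solution $(\psi,M,D)$ of Eq.~(\ref{main}) on a
neighborhood of $\Gamma$, with $\psi$ of class $C^1$, $M$ continuous, and
$D$ symmetric, nonnegative and locally bounded. Its \emph{singular set} is
\[
 Z=\{q:\det M(q)=0\}.
\]
By Eq.~(\ref{main}) we have $S\geq0$ and $\dot\psi=-f^\tau Sf\leq0$ along
$\dot q=f$. Thus $\psi$ is constant on $\Gamma$, and we take the constant
to be zero. If $\Gamma$ is attracting, then $\psi\geq0$ nearby. Hence
$\nabla\psi=0$ on $\Gamma$, and $\Gamma\subset Z$. We call the
decomposition \emph{regular} if $Z=\Gamma$. This is the situation near the
cycle of Ref.~\cite{zya}.

Off $Z$, the Einstein relation is equivalent to
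\begin{equation}
 M^{-1}=D+Q,\qquad Q^\tau=-Q .
 \label{inv}
\end{equation}

For the model, write $q=(r\cos\theta,r\sin\theta,z)$ with $r>0$ and
$z\in\R^{n-2}$. Take $D=I$ and
\begin{gather}
 \dot\theta=1/r,\qquad \dot r=1-r,\qquad \dot z=-z, \label{model}\\
 \psi=\tfrac12(r-1)^2+\tfrac12|z|^2 .\nonumber
\end{gather}
We use the orthonormal frame of these cylindrical coordinates, with $e_0$
the azimuthal unit vector. Then $v=\nabla\psi=(r-1,z)$ lies in
$e_0^\perp$, and $f=e_0-v$. Eq.~(\ref{main}) becomes an algebraic problem
for a matrix $\mathcal M(v)$:
\begin{equation}
 \mathcal M\,(e_0-v)=-v,\qquad
 \mathcal M\mathcal M^\tau=\tfrac12(\mathcal M+\mathcal M^\tau).
 \label{alg}
\end{equation}

\begin{lemma}\label{lem:model}
Eq.~(\ref{alg}) has a smooth solution, defined for all $v\in e_0^\perp$,
which is singular exactly on a linear subspace of dimension $d_n-1$. For
even $n$ its symmetric part is $O(|v|^2)$ and its antisymmetric part is
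$O(|v|)$.
\end{lemma}

\pf Let $A(v)$ be antisymmetric with $Ae_0=-v$, and put
\begin{equation}
 \mathcal M=A(I+A)^{-1}=(A-A^2)(I-A^2)^{-1}.
 \label{cayley}
\end{equation}
Since $(I+A)e_0=e_0-v$, the first equation in (\ref{alg}) holds. Both
sides of the second equal $-A^2(I-A^2)^{-1}$. The matrix $\mathcal M$ is
singular exactly when $A$ is. For even $n$ it therefore suffices to find a
polynomial $A$ with $A(0)=0$ and the required singular set.

\emph{The case $n=2,4,8$.} Identify $\R^n$ with the complex numbers,
quaternions or octonions, with $e_0=1$. Let $L_m$ be left multiplication
by $m$. In these algebras \cite{baez},
\begin{equation}
 L_m^\tau=L_{\bar m},\quad L_mL_m^\tau=|m|^2I,\quad (mx^{-1})x=m .
 \label{div}
\end{equation}
Since $v$ is imaginary, $A=-L_v$ is antisymmetric. It is invertible for
$v\neq0$.

\emph{Other even $n$.} Write $v=(a,b)\in\R\oplus\R^{n-2}$, and define
$B:e_0^\perp\to\R^{n-2}$ by
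\[
 B(t,x')=tb+|b|^2x'-(b\cdot x')b .
\]
Fix an invertible antisymmetric matrix $J$ of size $n-2$. For
$x\in e_0^\perp$ put
\[
 A(x_0e_0+x)=(v\cdot x)e_0-x_0v+B^\tau JBx .
\]
This $A$ is antisymmetric, and $Ae_0=-v$. If $b=0$, it has rank at most
two and is singular.

If $b\neq0$, then $B$ is onto and its kernel is spanned by
$\hat b=(0,b)$. Suppose that $A(x_0e_0+x)=0$. The scalar product with
$\hat b$ gives $x_0|b|^2=0$, so $x_0=0$. Then $B^\tau JBx=0$, so $Bx=0$
and $x$ is a multiple of $\hat b$. Finally $v\cdot x=0$ gives $x=0$. Thus
$A$ is singular exactly on the line $b=0$.

\emph{Odd $n$.} Write $v=(v',v'')$, where $v''$ is the last coordinate.
Take the solution $\mathcal M(v')$ in dimension $n-1$ and append a
diagonal entry $1$. This solves Eq.~(\ref{alg}) and raises the dimension
of the singular set by one. Since $d_n=d_{n-1}+1$, the lemma follows.
\epf

For $n=4$, for example, the model has
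\begin{align*}
 S&=\frac{|v|^2}{1+|v|^2}\,I,\\
 T&=\frac{1}{1+|v|^2}
 \begin{pmatrix}
 0&v_1&v_2&v_3\\
 -v_1&0&v_3&-v_2\\
 -v_2&-v_3&0&v_1\\
 -v_3&v_2&-v_1&0
 \end{pmatrix}.
\end{align*}
These vanish at the cycle to the same orders as the planar matrices of
Ref.~\cite{zya}.

\section{Limit cycle: hyperbolic case in dynamical systems}

We now show that the model contains the general hyperbolic case. The first
ingredient is the potential. The following lemma is not new. It expresses
the smoothness and nondegeneracy of the quasipotential near the cycle
\cite{mqsy,lyz}, and the invariant manifold argument is classical
\cite{dd,gt}. We include the proof for completeness.

\begin{lemma}\label{lem:hj}
Let $f$ and $D>0$ be smooth, and let $\Gamma$ be hyperbolic stable. Near
$\Gamma$ there is a smooth solution of
\begin{equation}
 f\cdot\nabla\psi+\nabla\psi^\tau D\nabla\psi=0
 \label{hj}
\end{equation}
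such that, on $\Gamma$, $\psi$ and $\nabla\psi$ vanish and the Hessian of
$\psi$ is nonnegative of rank $n-1$.
\end{lemma}

\pf The Hamiltonian $H=f\cdot p+p^\tau Dp$ has the periodic orbit
$\hat\Gamma=\Gamma\times\{0\}$. Along it the linearized equations are
\[
 \dot x=Fx+2D\eta,\qquad \dot\eta=-F^\tau\eta,
\]
where $F$ is the Jacobian of $f$. The multipliers are those of $\Gamma$
together with their reciprocals. Hence $\hat\Gamma$ is hyperbolic within
the level $H=0$, which is a smooth hypersurface near $\hat\Gamma$ because
$f\neq0$. Its local unstable manifold $\Lambda$ is smooth and has
dimension $n$.

Every tangent vector of $\Lambda$ is a multiple of the Hamiltonian vector
field plus a vector that decays exponentially as $t\to-\infty$. The
symplectic form is invariant under the flow, so it vanishes on $\Lambda$.

Let $(x,\eta)$ be tangent to $\Lambda$ at a point of $\hat\Gamma$.
Integrating $d(x\cdot\eta)/dt=2\eta^\tau D\eta$ gives
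\begin{equation}
 x\cdot\eta=2\int_{-\infty}^0\eta^\tau D\eta\,dt\geq0 .
 \label{pos}
\end{equation}
Equality forces $\eta\equiv0$. It then forces $x$ to be parallel to $f$,
because no nonzero solution of $\dot x=Fx$ decays backward in time. In
particular $x=0$ implies $\eta=0$. So near $\hat\Gamma$ the manifold
$\Lambda$ is a graph $p=p(q)$ over a tube around $\Gamma$.

The form $p\cdot dq$ on the tube is closed and vanishes on $\Gamma$. Hence
it equals $d\psi$, with $\psi=0$ on $\Gamma$. Eq.~(\ref{hj}) is $H=0$, and
Eq.~(\ref{pos}) gives the claim about the Hessian.
\epf

\begin{theorem}\label{thm:exist}
Let $f$ and $D>0$ be smooth on $\R^n$, and let $\Gamma$ be hyperbolic
stable.

(i) Near $\Gamma$ there is a smooth decomposition, with the given $D$ and
the potential of Lemma~\ref{lem:hj}, whose singular set is a smooth
manifold of dimension $d_n$. For even $n$ it satisfies
$S=O(|\nabla\psi|^2)$ and $T=O(|\nabla\psi|)$. For $n=2,4,8$ it is
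regular.

(ii) For $n=2,4,8$ there is a smooth regular decomposition on the whole
basin of attraction. Its diffusion matrix is $\lambda D$, where
$\lambda>0$ is a smooth function equal to $1$ near $\Gamma$.
\end{theorem}

\pf (i) Put $\tilde f=D^{-1/2}f$, $\tilde p=D^{1/2}\nabla\psi$ and
$\ell=\tilde f+\tilde p$. Eq.~(\ref{hj}) says that $\ell\cdot\tilde p=0$.
On a thin tube $\ell\neq0$. The bundle $\ell^\perp$ is orientable and the
tube retracts to a circle, so the bundle is trivial. We can therefore
choose a smooth orthogonal matrix $R(q)$ with $R\ell=|\ell|e_0$.

Put $v=R\tilde p/|\ell|$. Then $v\in e_0^\perp$ and
$R\tilde f=|\ell|(e_0-v)$. By Eq.~(\ref{alg}), the matrix
\begin{equation}
 M=D^{-1/2}R^\tau\mathcal M(v)\,R\,D^{-1/2}
\end{equation}
solves Eq.~(\ref{main}). The Hessian of $\psi$ has rank $n-1$ on $\Gamma$,
so on a thinner tube $q\mapsto v$ is a submersion with zero set $\Gamma$.
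All the claims now follow from Lemma~\ref{lem:model}.

(ii) In these dimensions we can do without $R$. Wherever $f\neq0$ and
Eq.~(\ref{hj}) holds, put
\begin{equation}
 m=-\tilde p\,\tilde f^{-1},\qquad M=D^{-1/2}L_mD^{-1/2}.
 \label{closed}
\end{equation}
By Eq.~(\ref{div}), $L_m\tilde f=-\tilde p$. By Eq.~(\ref{hj}),
\[
 {\rm Re}\,m=-\frac{\tilde p\cdot\tilde f}{|\tilde f|^2}
 =\frac{|\tilde p|^2}{|\tilde f|^2}=|m|^2 .
\]
So $L_mL_m^\tau$ equals the symmetric part of $L_m$. Thus
Eq.~(\ref{main}) holds, with $S=|m|^2D^{-1}$, and $M$ is invertible
wherever $\nabla\psi\neq0$.

It remains to extend the potential. Choose $a>0$ so small that
$\{\psi\leq4a\}$ is a compact subset of the tube. For $q$ in the basin and
outside $\{\psi\leq a\}$, let $t(q)>0$ be the time needed to reach
$\{\psi=a\}$. The flow is transverse to that level, so $t$ is smooth up to
it, and $f\cdot\nabla t=-1$.

Let $\alpha$ be smooth and nondecreasing, equal to the identity on
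$[0,2a]$ and constant on $[3a,\infty)$. Define
$\Psi=\alpha(\psi)+e^{-1/t}$. Here the first term is extended by its
constant value outside $\{\psi\leq4a\}$, and the second by zero on
$\{\psi\leq a\}$. Then $\Psi$ is smooth, and $f\cdot\nabla\Psi<0$ off
$\Gamma$. Put
\[
 \lambda=-\frac{f\cdot\nabla\Psi}{\nabla\Psi^\tau D\nabla\Psi}
\]
off $\Gamma$, and $\lambda=1$ on $\Gamma$. Then $\lambda=1$ on
$\{\psi\leq a\}$, and the pair $(\Psi,\lambda D)$ satisfies
Eq.~(\ref{hj}) on the basin. The basin contains no zero of $f$, so
Eq.~(\ref{closed}) applies.
\epf

\section{General obstruction to the construction}

One might suspect that the numbers $2,4,8$ come only from our choice of
formulas. We now show that they are forced. In this section $f$ is only
$C^1$, $\Gamma$ is attracting but need not be hyperbolic, and the
decomposition is arbitrary. In particular $D$ may be degenerate, and $M$
is not assumed to vanish on $\Gamma$.

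We use two published results.

(A) If the tangent bundle of the sphere $\mathbb S^j$, $j\geq1$, admits a
continuous complex structure, then $j=2$ or $6$ (Borel and Serre
\cite{bs}).

(B) If a $C^1$ function on an open subset of a Euclidean space has a local
minimum at an isolated critical point, then its gradient has local degree
$1$ there (see Amann \cite{amann}).

\subsection{Reduction to the kernel}

Fix $q_0\in\Gamma$, and put
\[
 e=f(q_0)/|f(q_0)|,\quad K=\ker M(q_0),\quad k=\dim K .
\]
Since $\nabla\psi(q_0)=0$, we have $e\in K$. Let $K_1=K\cap e^\perp$, so
that $e^\perp=K_1\oplus K^\perp$. Write $p=\nabla\psi$. Let $y=y_1+y_2$ be
the projection of $p$ to $e^\perp$, with $y_1\in K_1$ and
$y_2\in K^\perp$. A subscript $K$ denotes projection to $K$.

At $q_0$, any $x\in K$ satisfies $x^\tau Sx=0$. Since $S\geq0$, this gives
$Sx=0$ and hence $M^\tau x=0$. Write $M$ in blocks $M_{ij}$ with respect
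to $K\oplus K^\perp$. It follows that $M_{11}$, $M_{12}$ and $M_{21}$
vanish at $q_0$, while $M_{22}$ is invertible there. Near $q_0$ define
\begin{align*}
 N&=M_{11}-M_{12}M_{22}^{-1}M_{21},\\
 w&=p_K-M_{12}M_{22}^{-1}y_2 .
\end{align*}
If $K=\R^n$, these mean $N=M$ and $w=p$. Both are continuous, and
$N(q_0)=0$. Eliminating the $K^\perp$ component of $f$ from $Mf=-p$ gives
\begin{equation}
 Nf_K=-w .
 \label{schur}
\end{equation}
Let $u$ be the projection of $w$ to $K_1$.

\begin{lemma}\label{lem:key}
There is a neighborhood $U$ of $q_0$ with the following properties.

(a) $|u-y_1|\leq\frac12|y_2|$ on $U$.

(b) If $k$ is odd, then $U\subset Z$.

(c) $u\neq0$ on $U\setminus Z$.

(d) Let $k\geq4$, and let $\sigma\subset U\setminus Z$ be an embedded
$(k-2)$-sphere. If $g=u/|u|$ maps $\sigma$ to the unit sphere of $K_1$
with degree $\pm1$, then $k=4$ or $8$.
\end{lemma}

\pf Part (a) holds because $M_{12}M_{22}^{-1}\to0$ as $q\to q_0$.

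Let $q\notin Z$. Then the Schur complement $N$ is invertible, and $N^{-1}$
is the $KK$ block of $M^{-1}$. By Eq.~(\ref{inv}),
$N^{-1}=D_{11}+Q_{11}$. Since $D$ is locally bounded,
\begin{equation}
 ND_{11}\to0\qquad\text{as } q\to q_0 .
 \label{small}
\end{equation}
Hence $Q_{11}=N^{-1}(I-ND_{11})$ is invertible for $q$ near $q_0$. Its
inverse
\[
 \Omega=(I-ND_{11})^{-1}N
\]
is an invertible antisymmetric operator on $K$, continuous on
$U\setminus Z$. No such operator exists for odd $k$, which proves (b).

Since $f_K\neq0$, Eq.~(\ref{schur}) gives $w\neq0$ and
$\Omega f_K=-w+o(|w|)$. Now $f_K\cdot\Omega f_K=0$ and $f_K/|f_K|\to e$.
Therefore $e\cdot w=o(|w|)$, that is, $u=w+o(|w|)$. This proves (c). After
shrinking $U$ we also have, on $U\setminus Z$,
\begin{equation}
 \left|\frac{f_K}{|f_K|}-e\right|<\frac12,\qquad
 \left|\frac{\Omega f_K}{|\Omega f_K|}+g\right|<\frac12 .
 \label{close}
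\end{equation}

For (d), consider the vector bundle of rank $k-2$ over $\sigma$ with
fibers
\[
 W=\{x\in K:\ x\cdot f_K=x\cdot\Omega f_K=0\}.
\]
The antisymmetric form $x'\cdot\Omega x$ is nondegenerate on $W$. To see
this, suppose that $x\in W$ and $\Omega x=\alpha f_K+\beta\Omega f_K$. The
scalar product with $f_K$ gives $\alpha=0$. Then $x=\beta f_K$, so $x=0$.
The compression $C$ of $\Omega$ to $W$ is thus antisymmetric and
invertible, and $C(-C^2)^{-1/2}$ is a continuous complex structure on $W$.

The tangent space of the unit sphere of $K_1$ at $g$ is
$K\cap\{e,g\}^\perp$. Orthogonal projection maps $W$ isomorphically onto
it. Indeed, if $x=\alpha e+\beta g$ lies in $W$, then Eq.~(\ref{close})
gives $|\alpha|,|\beta|\leq|x|/2$, so $x=0$.

The pullback by $g$ of the tangent bundle of $\mathbb S^{k-2}$ therefore
has a complex structure. A map of degree $\pm1$ between spheres is a
homotopy equivalence, so the tangent bundle itself has one. By (A), $k-2$
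is $2$ or $6$.
\epf

The link between almost complex structures on $\mathbb S^{k-2}$ and
families of antisymmetric operators on $\R^k$ goes back to Kirchhoff
\cite{kirch}. In the present problem it is the finiteness of the
diffusion, through Eq.~(\ref{small}), that produces such a family.

\subsection{Regular decompositions}

\begin{theorem}\label{thm:248}
If an attracting periodic orbit in $\R^n$ has a regular decomposition,
then $n=2$, $4$ or $8$. Moreover $S=T=0$ on $\Gamma$, and
$S=O(\|T\|^2)$ near $\Gamma$.
\end{theorem}

\pf Let $\Sigma\subset U$ be a small ball about $q_0$ in the hyperplane
$q_0+e^\perp$. It meets $Z=\Gamma$ only at $q_0$. By Lemma~\ref{lem:key},
$k$ is even and $u\neq0$ on $\Sigma\setminus\{q_0\}$.

Put $G=u+y_2$. On $\Sigma\setminus\{q_0\}$ we have $G\neq0$ and
$|G-y|\leq|y|/2$, so $y\neq0$ there as well. Now $y$ is the gradient of
$\psi|_\Sigma$, which has a minimum at $q_0$. By (B), $y$ has degree $1$
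on a small sphere $\sigma\subset\Sigma$ about $q_0$. The straight line
homotopy shows that $G$ has degree $1$ too.

Suppose that $K^\perp\neq\{0\}$. Since $u\neq0$ on $\sigma$, the map
$G/|G|$ omits every unit vector of $K^\perp$. Its degree is then zero, a
contradiction. Hence $k=n$, so $M(q_0)=0$, $n$ is even and $G=u$. If
$n\geq4$, Lemma~\ref{lem:key}(d) gives $n=4$ or $8$.

The point $q_0\in\Gamma$ was arbitrary, so $M=0$ on $\Gamma$. Finally
$\|S\|\leq\|D\|\,\|M\|^2$ by Eq.~(\ref{main}). Near $\Gamma$ this gives
$\|M\|\leq2\|T\|$, and so $S=O(\|T\|^2)$.
\epf

Thus the vanishing of both matrices at the cycle, with the friction
vanishing faster, need not be imposed. It follows from regularity.

For odd $n$, Lemma~\ref{lem:key}(b) says more. If $M$ vanishes at even one
point of $\Gamma$, then $\det M=0$ on a whole neighborhood of that point.
In odd dimensions the boundary condition of Ref.~\cite{zya} therefore
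leaves the velocity in Eq.~(\ref{lang}) undetermined at every point near
the cycle.

\subsection{Size of the singular set}

\begin{theorem}\label{thm:dim}
Suppose that the potential of a decomposition near an attracting periodic
orbit is $C^2$, with Hessian of rank $n-1$ at some $q_0\in\Gamma$. Then
$Z$ has Hausdorff dimension at least $d_n$ in every neighborhood of $q_0$.
\end{theorem}

\pf If $k$ is odd, then $Z$ contains $U$, and $n\geq d_n$. So let $k$ be
even.

The kernel of the Hessian is spanned by $e$. With $s=e\cdot(q-q_0)$, the
functions $(s,y_1,y_2)$ are therefore $C^1$ coordinates near $q_0$. We
work in a box $|s|,|y_1|,|y_2|\leq\rho$ contained in $U$, with $\rho$
arbitrarily small.

Fix $s$ and $y_2$. By Lemma~\ref{lem:key}(a), the continuous map
$y_1\mapsto y_1-u$ sends the ball $|y_1|\leq\rho$ into itself. By
Brouwer's theorem it has a fixed point. There $u=0$, so the point lies in
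$Z$ by Lemma~\ref{lem:key}(c). Thus the Lipschitz map $(s,y_2)$ sends the
part of $Z$ in the box onto a set with interior in $\R^{n-k+1}$. Lipschitz
maps do not raise Hausdorff dimension, so $\dim Z\geq n-k+1$.

Now let $k\notin\{2,4,8\}$. Fix $s$, $y_2$ and a radius $r$ with
$|y_2|<r<\rho$. On the $(k-2)$-sphere $|y_1|=r$ we have $|u-y_1|<|y_1|$,
so $u/|u|$ has degree $1$. By Lemma~\ref{lem:key}(d) this sphere meets
$Z$. Using the Lipschitz map $(s,y_2,|y_1|)$, we get $\dim Z\geq n-k+2$.

In both cases $\dim Z\geq n-k+d_k$. This equals $d_n$ if $k=n$ or $k=n-1$.
It is at least $3$ if $k\leq n-2$.
\epf

Theorem~\ref{thm:exist}(i) attains this bound in every dimension, for
every hyperbolic stable cycle of a smooth field and every smooth $D>0$.

\section{Discussions}

Three points deserve comment. The first is that none of the three
conditions in Theorem~\ref{thm:248} (continuity, invertibility and finite
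diffusion) can be dropped. Take the model (\ref{model}) with $n\geq3$. Let
$\mathcal M_0$ be given by Eq.~(\ref{cayley}) with
$A=e_0v^\tau-ve_0^\tau$, and let $\Pi$ be the projector onto
$\{e_0,v\}^\perp$. For $v\neq0$ and any $\varphi(v)>0$, the pair
\[
 M=\mathcal M_0+\varphi\Pi,\qquad D=I-\Pi+\Pi/\varphi
\]
solves Eq.~(\ref{main}), and $M$ is invertible.

The choice $\varphi=1$ has $D=I$, but $M$ has no limit at the cycle. The
choice $\varphi=|v|^2/(1+|v|^2)$ is the solution of Ref.~\cite{ymya}. It
has smooth $M$, but $D$ diverges like $|v|^{-2}$. The matrix
$\mathcal M_0$ alone is smooth and solves Eq.~(\ref{main}) with $D=I$, but
it is singular everywhere. For $n\neq2,4,8$ every solution has one of
these three defects.

The proof also limits how slowly $D$ can diverge. Apart from $S\geq0$, the
only property of $D$ needed to restrict $n$ was Eq.~(\ref{small}) on
$\Sigma$. If $M$ is Lipschitz, that holds as soon as
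$\|D\|=o(1/{\rm dist}(q,\Gamma))$. So for $n\neq2,4,8$ even a divergence
this slow is impossible when $M$ is Lipschitz and invertible off $\Gamma$.
The choice $\varphi=|v|$ shows that the rate is sharp.

The second point is uniqueness. Zhou and Li \cite{zl} found that the
matrices are not unique for $n\geq3$. Yuan, Tang and Ao \cite{yta} replied
that boundary conditions must be supplied. The condition proposed in
Ref.~\cite{zya} at the cycle does not suffice. For $n=4,8$, replace left
multiplication by right multiplication in the proof of
Lemma~\ref{lem:model}. This gives a second regular decomposition with the
same $\psi$, $D$ and $S$, and the same orders of vanishing, but with a
different $T$.

The third point is the reading of $T$ as a magnetic field. A magnetic
field without sources is a closed two-form. In the plane this is
automatic, but in the other two exceptional dimensions it must fail.

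\begin{proposition}
For a regular decomposition near an attracting cycle, with $M$ of class
$C^1$ and $n=4$ or $8$, the form
$\omega=\sum_{i<j}T_{ij}\,dq_i\wedge dq_j$ is not closed on any
neighborhood of any point $q_0\in\Gamma$.
\end{proposition}

\pf By Theorem~\ref{thm:248}, $K=\R^n$. Thus $Q^{-1}=\Omega\to0$ as
$q\to q_0$ off $\Gamma$. Eq.~(\ref{inv}) gives $T=-MQM^\tau$, and so
$T^{-1}=Q-DQ^{-1}D$. Since $Qp=-f-Dp$, we get $T^{-1}p\to-f(q_0)$. In
particular $e\cdot T^{-1}p\neq0$ on $\Sigma\setminus\{q_0\}$ if $\Sigma$
is small.

The point $q_0$ is a minimum and the only critical point of
$\psi|_\Sigma$. For small $a>0$ the set $Y=\Sigma\cap\{\psi=a\}$ is
therefore a nonempty closed manifold of dimension $n-2$, with tangent
spaces $\{e,p\}^\perp$. Suppose that $x$ is tangent to $Y$ and
$Tx=\alpha e+\beta p$. Then $0=e\cdot x=\beta\,e\cdot T^{-1}p$ and
$0=p\cdot x=-\alpha\,e\cdot T^{-1}p$, so $x=0$.

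Thus $\omega$ is nondegenerate on $Y$, and $\omega^{(n-2)/2}$ is a volume
form there. If $\omega$ were closed on a ball about $q_0$ containing $Y$,
this volume form would be exact. That contradicts Stokes' theorem.
\epf

A related fact is known in four dimensions: a near-symplectic form, which
is closed, determines an indefinite quadratic form transverse to its zero
circles \cite{perutz}.

We also note the limits of these results. Existence is proved for
hyperbolic stable cycles only. With $D$ prescribed exactly, it is local.
This is to be expected, since the quasipotential need not be smooth far
from an attractor \cite{gt}. All the theorems concern Eq.~(\ref{main}) and
do not depend on a choice of stochastic calculus. We make no claim about
the stationary distribution at finite $\epsilon$.

\section{Conclusions}

Near every hyperbolic stable limit cycle of a smooth vector field, and for
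every smooth positive definite diffusion matrix, there are a smooth
potential, friction matrix and transverse matrix obeying the generalized
Einstein relation. The full planar picture of Zhu, Yin and Ao, in which
$S+T$ degenerates only on the cycle, holds for all such cycles in
dimensions $2$, $4$ and $8$. It holds for no attracting cycle in any other
dimension. The dimension of the state space alone decides the matter.
Adding one independent relaxing variable to a planar oscillator, as in
Eq.~(\ref{model}), destroys the picture, and adding two or six restores
it.

\begin{thebibliography}{99}

\bibitem{ao} P. Ao, J. Phys. A \textbf{37}, L25 (2004).

\bibitem{zya} X.-M. Zhu, L. Yin, and P. Ao, \textit{Limit cycle and
conserved dynamics}, Int. J. Mod. Phys. B \textbf{20}, 817 (2006);
arXiv:nlin/0412059.

\bibitem{kat} C. Kwon, P. Ao, and D. J. Thouless, Proc. Natl. Acad. Sci.
USA \textbf{102}, 13029 (2005).

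\bibitem{vdp} R. Yuan, X. Wang, Y. Ma, B. Yuan, and P. Ao, Phys. Rev. E
\textbf{87}, 062109 (2013); arXiv:1210.7284.

\bibitem{gan} X.-L. Gan, H.-Y. Wang, P. Ao, and Y.-K. Cao,
arXiv:1903.04690.

\bibitem{zl} P. Zhou and T. Li, J. Chem. Phys. \textbf{144}, 094109
(2016); arXiv:1511.02088.

\bibitem{fw} M. I. Freidlin and A. D. Wentzell, \textit{Random
Perturbations of Dynamical Systems} (Springer, New York, 1984).

\bibitem{lyz} L. Lin, H. Yu, and X. Zhou, arXiv:1806.04031.

\bibitem{mqsy} C. Mou, W. Qi, Z. Shen, and Y. Yi, \textit{Quasi-potential
of stationary and quasi-stationary densities: existence, regularity, and
applications}, preprint.

\bibitem{mqr} R. I. McLachlan, G. R. W. Quispel, and N. Robidoux, Phys.
Rev. Lett. \textbf{81}, 2399 (1998).

\bibitem{ymya} R. Yuan, Y. Ma, B. Yuan, and P. Ao, arXiv:1012.2721.

\bibitem{baez} J. C. Baez, Bull. Amer. Math. Soc. \textbf{39}, 145 (2002).

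\bibitem{dd} M. V. Day and T. A. Darden, Appl. Math. Optim. \textbf{13},
259 (1985).

\bibitem{gt} R. Graham and T. T\'el, J. Stat. Phys. \textbf{35}, 729
(1984).

\bibitem{bs} A. Borel and J.-P. Serre, Amer. J. Math. \textbf{75}, 409
(1953).

\bibitem{amann} H. Amann, Proc. Amer. Math. Soc. \textbf{85}, 591 (1982).

\bibitem{kirch} A. Kirchhoff, C. R. Acad. Sci. Paris \textbf{225}, 1258
(1947).

\bibitem{yta} R. Yuan, Y. Tang, and P. Ao, arXiv:1603.07927.

\bibitem{perutz} T. Perutz, \textit{Zero-sets of near-symplectic forms},
arXiv:math/0601320.

\end{thebibliography}

\end{document}
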